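\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wsat}{\mathrm{wsat}}

\title{Weak saturation in graphs: a short proof of the general lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The weak saturation number $\wsat(n,F)$ is the least number of edges in an $n$-vertex graph that can be completed to $K_n$ edge by edge, with every added edge creating a copy of $F$. Terekhov and Zhukovskii bounded it from below by means of an arbitrary subadditive function satisfying finitely many constraints, and deduced bounds in terms of the minimum degree of $F$ that are tight up to additive constants. We give a short proof of these results in full generality. It lists the copies of $F$ created by the process and repeatedly merges the first graph of the list into the next one that meets it. The only estimate needed is inclusion--exclusion for two graphs. A variant of the argument shows that a stronger bound, which the same authors obtained under an extra assumption, holds without it.
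\end{abstract}

\section{Introduction}
\label{sc:intro}

Let $F$ be a graph. An {\it $F$-bootstrap percolation process} is a chain of graphs $H_0\subset H_1\subset\cdots\subset H_m$ in which each $H_t$, $t\geq 1$, has one edge more than $H_{t-1}$, and this edge lies in a copy of $F$ in $H_t$. A spanning subgraph $H$ of $K_n$ is {\it weakly $F$-saturated} if some such process leads from $H$ to $K_n$. The {\it weak saturation number} $\wsat(n,F)$ is the smallest number of edges in such an $H$. These notions go back to Bollob\'as~\cite{bol}. We always assume that $F$ has no isolated vertices, and write $v$, $\ell$ and $\delta$ for its number of vertices, number of edges and minimum degree.

The upper bound $\wsat(n,F)\leq(\delta-1)n+O(1)$ is elementary, and it is attained by cliques~\cite{Alon85,Frankl82,Kalai85}. In the other direction, Faudree, Gould and Jacobson~\cite{Faudree} stated that, for large $n$,
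\begin{equation}
\wsat(n,F)\geq\left(\frac{\delta}{2}-\frac{1}{\delta+1}\right)n.
\label{eq:FGJ}
\end{equation}
Terekhov and Zhukovskii~\cite{TZ} found an error in their argument and proved the following stronger result. They also showed that none of its three coefficients can be increased.

\begin{theorem}[\cite{TZ}]
Let $\delta\geq 2$ and $n\geq v$. The inequality
$$
\wsat(n,F)\geq c(n-v)+\ell-1
$$
holds with
\begin{enumerate}[(i)]
\item $c=\frac{\delta}{2}-\frac{1}{\delta+1}$, for every $F$;
\item $c=\frac{\delta}{2}-\frac{1}{2(\delta+2)}$, if $F$ is connected and $\delta$ is odd;
\item $c=\frac{\delta}{2}$, if $F$ is connected and $\delta$ is even, or if $F$ is 2-edge-connected.
\end{enumerate}
\label{th:degree}
\end{theorem}

In~\cite{TZ} this is derived from a general bound involving a subadditive function, which is Theorem~\ref{th:subadditive} below. The proof there takes a lexicographically maximal family of disjoint vertex sets that are dense in the initial graph $H$. It then shows that the family consists of a single set covering all vertices, by treating separately a vertex joined to the whole of the largest set, a copy of $F$ that misses all the sets, and a copy that meets some of them. Recently Terekhov~\cite{Ter} obtained a linear lower bound that contains~(\ref{eq:FGJ}) and extends to hypergraphs. His proof uses polymatroids and builds on the method of Kalai~\cite{Kalai85} and the count matroids of Pikhurko~\cite{Pikhurko}.

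In this paper, we prove both theorems of Terekhov and Zhukovskii by a short induction. The initial graph is discarded at the start: we keep only the list of copies of $F$, each of which has an edge that the earlier ones lack. We then shorten this list by one rule: {\it merge the first graph into the next one that meets it}. The rule guarantees that the two merged graphs always overlap in a proper subgraph of a copy of $F$. As a result, the proof needs no extremal family, no matroids, and no count of the edges of $H$ inside vertex subsets.

Some of the ingredients are known. Counting edges in the union of the copies created by the process is the basis of the Red Edge Algorithm of Balogh, Bollob\'as and Morris~\cite{BBM}. Apart from~\cite{TZ}, the closest work is that of Bartha and Kolesnik~\cite[Section 2]{BK}. They prove a linear bound of the same shape for witness graphs, by following the components of an auxiliary graph on the copies and attaching these components to each new copy in turn. Our inequality~(\ref{eq:gluing}) is a two-graph form of the computations in~\cite[Lemma 2.2]{TZ} and~\cite{BK}. The merging rule resembles the construction of elimination trees for sparse matrices~\cite{Liu}. Our contribution is the induction in Lemma~\ref{lm:merge}, which reduces the whole theorem to this one inequality. No result from these papers is used in the proofs.

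The general bound is proved in Section~\ref{sc:main}, and Theorem~\ref{th:degree} is deduced in Section~\ref{sc:families}. Section~\ref{sc:refined}, which is not needed for either of them, applies the same rule to remove the hypothesis from~\cite[Theorem 5.3]{TZ}. Statements of~\cite{TZ} are numbered as in its arXiv version of May 2023.

\section{The lower bound}
\label{sc:main}

For $1\leq i\leq v-1$, let $e_i+1$ be the smallest number of edges of $F$ that meet a set of $i$ vertices, and let $e_0=0$. Thus, for $0\leq i\leq v-1$,
\begin{equation}
\text{a proper subgraph of $F$ with $v-i$ vertices has at most $\ell-1-e_i$ edges.}
\label{eq:proper}
\end{equation}
Recall that $g:\mathbb{Z}_{\geq0}\to\mathbb{R}$ is {\it subadditive} if $g(a+b)\leq g(a)+g(b)$ for all $a,b$.

\begin{theorem}[{\cite[Theorem 2.1]{TZ}}]
If $g:\mathbb{Z}_{\geq0}\to\mathbb{R}$ is subadditive and $g(i)\leq e_i$ for $0\leq i\leq v-1$, then, for all $n\geq v$,
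$$
\wsat(n,F)\geq g(n-v)+\ell-1.
$$
\label{th:subadditive}
\end{theorem}

Unions and intersections of graphs are taken on both vertices and edges, and the graph with no vertices counts as a proper subgraph of $F$. For a graph $G$ with at least $v$ vertices, set
$$
\psi(G)=|E(G)|-g(|V(G)|-v)-(\ell-1).
$$
Note that $\psi(F)=1-g(0)\geq 1$.

\begin{proof}[Proof of Theorem~\ref{th:subadditive}]
Let $H$ be weakly $F$-saturated, and let $m=\binom{n}{2}-|E(H)|$. Choosing one new copy of $F$ at each step of the process gives a list of $m$ copies, each having an edge that lies in no earlier copy. While some edge of $K_n$ lies in none of the listed copies, append a copy that contains it. We arrive at a list $F_1,\ldots,F_k$ with the same property, with $k\geq m$ and with union $K_n$. By Lemma~\ref{lm:merge} below,
$$
\binom{n}{2}-g(n-v)-(\ell-1)=\psi(K_n)\geq k\psi(F)\geq m=\binom{n}{2}-|E(H)|,
$$
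which is the required bound.
\end{proof}

\begin{lemma}
Let $K_n=A_1\cup\cdots\cup A_k$, where each graph $A_t$ has at least $v$ vertices and intersects $A_1\cup\cdots\cup A_{t-1}$ in a proper subgraph of a copy of $F$. Then
$$
\psi(K_n)\geq\psi(A_1)+\cdots+\psi(A_k).
$$
\label{lm:merge}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$. Since $K_n$ is connected, $A_1$ shares a vertex with some $A_j$, $j\geq 2$. Take the least such $j$ and consider the shorter list
$$
A_2,\ \ldots,\ A_{j-1},\ A_1\cup A_j,\ A_{j+1},\ \ldots,\ A_k.
$$
As $A_1$ is disjoint from $A_2,\ldots,A_{j-1}$, the intersection of each term with the union of its predecessors has not grown. So the induction hypothesis applies to this list, and it remains to check that $\psi(A_1\cup A_j)\geq\psi(A_1)+\psi(A_j)$.

The graph $A_1\cap A_j$ is a proper subgraph of a copy of $F$, and it has $v-i$ vertices for some $0\leq i\leq v-1$. If $A_1$ and $A_j$ have $v+a$ and $v+b$ vertices, then their union has $v+a+b+i$ vertices. By inclusion--exclusion, (\ref{eq:proper}) and subadditivity,
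\begin{equation}
\begin{aligned}
\psi(A_1\cup A_j)-\psi(A_1)-\psi(A_j)
&=\ell-1-|E(A_1\cap A_j)|+g(a)+g(b)-g(a+b+i)\\
&\geq g(i)+g(a)+g(b)-g(a+b+i)\geq 0.
\end{aligned}
\label{eq:gluing}
\end{equation}
This completes the induction.
\end{proof}

\section{Lower bounds for graph families}
\label{sc:families}

Theorem~\ref{th:degree} now follows from a count of degrees, which is a condensed form of the one in~\cite[Claim 3.1]{TZ}.

\begin{proof}[Proof of Theorem~\ref{th:degree}]
By Theorem~\ref{th:subadditive} with $g(i)=ci$, it suffices to show that $e_i\geq ci$ for $1\leq i\leq v-1$. Since $c\leq\delta/2$, we may assume that $2e_i\leq\delta i-1$. Take a set $S$ of $i$ vertices that meets exactly $e_i+1$ edges, and let $d$ of these edges leave $S$. Summing the degrees over $S$ gives
$$
\delta i+d-2\leq 2e_i\leq\delta i-1.
$$
Hence $d\leq1$, and $F$ is not 2-edge-connected. Also $i\geq\delta+1$, since otherwise $d\geq i(\delta+1-i)\geq\delta\geq2$. Therefore $\frac{e_i}{i}\geq\frac{\delta}{2}-\frac1i\geq\frac{\delta}{2}-\frac{1}{\delta+1}$, which proves~(i).

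If $F$ is connected, then $d=1$ and $2e_i=\delta i-1$, so both $\delta$ and $i$ are odd. Thus our assumption is impossible in case~(iii). In case~(ii) we get $i\geq\delta+2$ and $\frac{e_i}{i}=\frac{\delta}{2}-\frac{1}{2i}\geq\frac{\delta}{2}-\frac{1}{2(\delta+2)}$.
\end{proof}

\section{A refined bound}
\label{sc:refined}

If we merge along common edges instead of common vertices, the constraint $g(v-1)\leq e_{v-1}$ can be dropped. Let $v\geq3$. Following~\cite{TZ}, let $g_2^*(i)$ be the minimum of $e_{i_1}+\cdots+e_{i_s}$ over all representations $i=i_1+\cdots+i_s$ with $1\leq i_1,\ldots,i_s\leq v-2$, and let $g_2^*(0)=0$. This function is subadditive, and $g_2^*(i)\leq e_i$ for $0\leq i\leq v-2$. It is also nondecreasing, because $0=e_0\leq e_1\leq\cdots\leq e_{v-2}$.

\begin{theorem}
For all $n\geq v\geq 3$,
$$
\wsat(n,F)\geq g_2^*(n-v)+\ell-1.
$$
\label{th:refined}
\end{theorem}

In~\cite[Theorem 5.3]{TZ} this inequality is proved under the assumption that the opposite inequality holds for all $n\geq v$. For witness graphs and linear functions, the range $i\leq v-2$ and merging along common edges already appear in~\cite{BK}.

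\begin{proof}
If $\delta=1$, then $g_2^*\equiv0$ and Theorem~\ref{th:subadditive} applies. So let $\delta\geq2$, and define $\psi$ using $g=g_2^*$. We first note that
\begin{equation}
\psi(A\cup B)\geq\psi(A)+\psi(B)
\label{eq:gluing_edges}
\end{equation}
whenever $A$ and $B$ have at least $v$ vertices and their common edges form a non-empty proper subset of the edges of a copy of $F$. Indeed, let $A$ and $B$ have $v+a$ and $v+b$ vertices. Their common edges cover $v-i$ vertices for some $0\leq i\leq v-2$, and by~(\ref{eq:proper}) there are at most $\ell-1-g(i)$ of these edges. The graph $A\cup B$ has at most $v+a+b+i$ vertices. Since $g$ is nondecreasing, the computation~(\ref{eq:gluing}) goes through with its equality replaced by $\geq$.

Call a list $A_1,\ldots,A_k$ with union $K_n$ {\it admissible} if each $A_t$ contains a copy of $F$, and the edges that $A_t$ shares with $A_1\cup\cdots\cup A_{t-1}$ form a proper subset of the edges of a copy of $F$. Every term then has an edge not in its predecessors, so there are finitely many admissible lists. Choose one that maximises $\sum_t\psi(A_t)$ and, subject to this, is shortest. The list of copies from the proof of Theorem~\ref{th:subadditive} is admissible, so the maximum is at least $\binom n2-\wsat(n,F)$. If $k=1$, the maximum equals $\psi(K_n)$ and we are done. Suppose that $k\geq 2$.

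If $A_1$ shares an edge with a later graph, merge it into the first such graph. As in Lemma~\ref{lm:merge}, this gives a shorter admissible list. By~(\ref{eq:gluing_edges}) the sum does not decrease, a contradiction.

Otherwise, the edges of $K_n$ are partitioned into the non-empty sets $E(A_1)$ and $E(A_2\cup\cdots\cup A_k)$. Take two edges with a common vertex, one from each set. Since $\delta\geq2$, some copy $\tilde F\subset K_n$ of $F$ contains both. The list $A_2,\ldots,A_k,A_1\cup\tilde F$ is admissible, because its last term shares with the others exactly the edges in $E(\tilde F)\setminus E(A_1)$. By~(\ref{eq:gluing_edges}), $\psi(A_1\cup\tilde F)\geq\psi(A_1)+1$, so this list has a larger sum, again a contradiction.
\end{proof}

\end{document}
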